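\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Ks}{\mathcal{K}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Diag}{Diag}
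\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Jordan nets of every size: orbits, degenerations and components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Jordan net is a three-dimensional unital Jordan algebra of complex symmetric $n\times n$ matrices. Bik and Eisenmann classified Jordan nets up to congruence for $n\leq7$ and determined their degenerations for $n\leq5$. We solve both problems for all $n$, and we find the irreducible components of the variety of Jordan nets and their dimensions. This proves two conjectures of Bik and Eisenmann and confirms their numerically computed diagram for $n=7$. The main tool is restriction to maximal isotropic subspaces.
\end{abstract}
\maketitle

\section{Introduction}

Write $\Sy^n$ for the complex symmetric $n\times n$ matrices. A subspace $\Ls\subseteq\Sy^n$ is a \emph{Jordan space} if it contains an invertible matrix $U$ and is closed under the product
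\[
X\bullet_UY=\tfrac12(XU^{-1}Y+YU^{-1}X).
\]
Extending a result of Jensen \cite{J}, Bik, Eisenmann and Sturmfels \cite[Theorem 1.1]{BES} showed that the choice of $U$ is irrelevant, and that these are exactly the spaces whose inverses are again dense in a linear space. The group $\GL_n$ permutes the Jordan spaces by congruence. We say that $\Ls$ \emph{degenerates} to $\Ls'$, and write $\Ls\to\Ls'$, if $\Ls'$ lies in the closure of the orbit of $\Ls$ in the Grassmannian. The problem of finding the orbits and their degenerations is posed in \cite[Section 5]{BES}. We solve it for \emph{Jordan nets}, the Jordan spaces of dimension $3$.

There are six unital Jordan algebras of dimension $3$. As in \cite{BE}, they divide the nets into three types. Type $A$ consists of the embeddings of the three algebras $\CC[z]/(f)$ with $f$ cubic. Type $B$ consists of the embeddings of the two algebras attached to a nonzero binary quadratic form. Type $C$ consists of the embeddings of $\CC[x,y]/(x,y)^2$.

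The case $n=4$ was settled in \cite{BES}. For all $n$, Bik and Eisenmann \cite{BE} found the orbits of types $A$ and $B$ and the degenerations among them. They classified type $C$ for $n\leq7$. They determined the whole degeneration order for $n\leq5$, for $n=6$ up to a conjecture, and for $n=7$ numerically. What remains is to classify type $C$ and to decide which nets degenerate to a given net of type $C$.

\subsection{Results}

\subsubsection*{Classification of orbits}
A net of type $C$ is given by an integer $0\leq p\leq n/8$ and a symmetric pencil of size $\lfloor n/2\rfloor-4p$ (Theorem~\ref{thm:orbits}). This answers \cite[Question A.13]{BE}.

\subsubsection*{Degenerations}
Our main result, Theorem~\ref{thm:main}, is an explicit necessary and sufficient condition for a Jordan net to degenerate to a net of type $C$. It completes the degeneration order for all $n$. In particular, it proves \cite[Conjecture 4.4]{BE} and the diagram for $n=7$.

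\subsubsection*{Components}
Theorem~\ref{thm:components} lists the irreducible components of the variety of Jordan nets. Components with no dense orbit exist exactly for $n=8$ and $n\geq10$. The dimension formulas in Proposition~\ref{prop:dim} prove \cite[Conjecture 7.5]{BE}.

\subsubsection*{Jordan webs}
We do not classify the Jordan spaces of dimension $4$. Proposition~\ref{prop:webs} shows that their orbit and degeneration problems contain those for arbitrary nets of quadrics.

\subsection{Related work}
Nets of type $C$ are self-dual modules over the exterior algebra on two generators. Splitting off free modules and reducing the rest to pencils is the classical way to treat such algebras; compare \cite{HR}. The smallest net with a free summand is Draisma's example \cite[Remark A.12]{BE}.

We also need limits of symmetric pencils. Orbit closures of pencils without symmetry were described by Pokrzywa \cite{P}, and strata of regular symmetric pencils are studied in \cite{FMS}. De Ter\'an, Dmytryshyn and Dopico \cite{DDD} showed that symmetry gives further obstructions for singular pencils. We prove the auxiliary criterion that we use in the appendix.

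\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation for pairs of operators and for pencils. Section~\ref{sec:orbits} classifies the orbits. Section~\ref{sec:results} states the results on degenerations and components. Section~\ref{sec:obstruction} reduces degenerations to isotropic restrictions, which are computed in Section~\ref{sec:restrictions}. Section~\ref{sec:proofs} proves the results of Section~\ref{sec:results}. Appendix~\ref{app} treats limits of pencils.

\section{Pairs of operators and pencils}\label{sec:prelim}

Throughout, $n=2m+\delta$ with $\delta\in\{0,1\}$, and $j_+=\max(j,0)$. Limits and closures are Euclidean. For constructible sets they agree with Zariski closures.

\subsection{Pairs}

\begin{de}
A \emph{pair} $\bV=(V,X,Y)$ of size $n$ is an $n$-dimensional space $V$ with a nondegenerate symmetric form $\langle\,,\rangle$ and two self-adjoint operators. Its \emph{pencil} is $\Phi=\langle\,\cdot\,,(xX+yY)\,\cdot\,\rangle$. A \emph{substitution} is an invertible linear change of $x,y$, or equivalently of $X,Y$. Two pairs are \emph{equivalent} if they differ by an isometry, a substitution and the addition of scalars to $X$ and $Y$. We write $\bV\to\bV'$ if $\bV'$ is a limit of pairs equivalent to $\bV$.
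\end{de}

In an orthonormal basis, a pair gives the space $\Ls(\bV)=\CC\{\one_n,X,Y\}$. Up to congruence, every Jordan net arises in this way. The first part of the next lemma is the argument of \cite[Lemma 4.5]{BES}.

\begin{lm}\label{lm:pairs}
\textup{(1)} Pairs that are isomorphic as $\CC\langle X,Y\rangle$-modules are isometric.

\textup{(2)} Suppose that $\Ls=\Ls(\bV)$ and $\Ls'=\Ls(\bV')$ are Jordan nets. They are congruent if and only if $\bV,\bV'$ are equivalent, and $\Ls\to\Ls'$ if and only if $\bV\to\bV'$.
\end{lm}
\begin{proof}
(1) If $g$ is an isomorphism, then $g^\top g$ commutes with $X$ and $Y$. It has a square root $h$ that is a polynomial in $g^\top g$, and $gh^{-1}$ is an isometry of pairs.

(2) Let $\Ls'=g\Ls g^\top$. Then $(g^\top g)^{-1}$ lies in $\Ls$ and has a square root $h\in\Ls$. The identity $hXh=2h\bullet(h\bullet X)-h^2\bullet X$ gives $h\Ls h=\Ls$. So the orthogonal matrix $gh$ carries $\Ls$ to $\Ls'$.

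Next, let $\Ls_i$ be congruent to $\Ls$ and converge to $\Ls'$. Choose $U_i\in\Ls_i$ converging to $\one_n$. The nets $U_i^{-1/2}\Ls_iU_i^{-1/2}$ contain $\one_n$ and still converge to $\Ls'$. Hence $\bV\to\bV'$. The converse statements are clear.
\end{proof}

From now on we identify a Jordan net with a pair representing it.

\subsection{Pencils}
A \emph{pencil} of size $m$ is a matrix $P=xP_1+yP_2$ with $P_1,P_2\in\Sy^m$, possibly linearly dependent. Let $L_a$ be the $a\times(a+1)$ Kronecker block and put $M_a=\left(\begin{smallmatrix}0&L_a^\top\\L_a&0\end{smallmatrix}\right)$, so that $M_0$ is the zero pencil of size $1$. For a nonzero binary form $d$, let $N(d)$ be a pencil of size $\deg d$ whose only nontrivial invariant factor is $d$.

If $d=\prod_{i=1}^e(x+\mu_iy)$, we can take for $N(d)$ the multiplication by $x+yz$ on $\CC[z]/(f)$, where $f=\prod(z-\mu_i)$ and
\begin{equation}\label{eq:form}
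\langle u,v\rangle=\text{the coefficient of $z^{e-1}$ in $uv\bmod f$}.
\end{equation}
So, locally in $d$, we can choose $N(d)$ to depend continuously on $d$.

By \cite{T}, every pencil is congruent to a unique sum
\[
M_{\eps_1}\oplus\cdots\oplus M_{\eps_c}\oplus N(d_1)\oplus N(d_2)\oplus\cdots,\qquad d_{i+1}\mid d_i,
\]
where forms are taken up to scalars and almost all $d_i$ equal $1$. We call $[\eps\mid\bd]=[\eps\mid d_1,d_2,\dots]$ the \emph{symbol} of the pencil and the $\eps_i$ its \emph{minimal indices}. The \emph{eigenvalues} are the roots of $d_1$. The \emph{partition at} $\lambda\in\PP^1$ lists the multiplicities of $\lambda$ in $d_1,d_2,\dots$. We multiply sequences of forms termwise, and we write
\[
(g)_k=(\underbrace{g,\dots,g}_{k},1,1,\dots).
\]

Let $r=m-c$ be the rank of $P$ and let $|\eps|=\sum\eps_i$. For $k\leq r$, the greatest common divisor of the $k\times k$ minors is $\Delta_k(P)=d_{r-k+1}d_{r-k+2}\cdots$. We have $r=2|\eps|+\deg\Delta_r(P)$. The kernel of $P$ is the vector bundle $\bigoplus\Os(-\eps_i)$ on $\PP^1$. The kernel vectors of degree $j-1$ form a space of dimension
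\[
h_\eps(j)=\sum_i(j-\eps_i)_+ .
\]

\begin{de}\label{de:order}
Let $Q,P$ be pencils, or symbols, of the same size, with minimal indices $\eps,\eps'$ and ranks $r,r'$. We write $Q\succeq P$ if
\begin{itemize}
\item[(P1)] $h_\eps(j)\leq h_{\eps'}(j)$ for all $j$, which implies $r'\leq r$;
\item[(P2)] $\Delta_k(Q)$ divides $\Delta_k(P)$ for all $k\leq r'$; and
\item[(P3)] if $r=r'$, then $\Delta_r(P)/\Delta_r(Q)$ is a square.
\end{itemize}
\end{de}

The symbols with fixed $\eps$ and fixed degrees $\deg d_i$ form a projective variety. The following statement is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:pencils}
Let $\Sigma$ be a subset of such a variety. A pencil $P$ is a limit of pencils with symbols in $\Sigma$ if and only if $Q\succeq P$ for some $Q\in\overline\Sigma$.
\end{prop}

\section{Jordan nets in $\Sy^n$ for all $n$}\label{sec:orbits}

For a binary quadratic form $q$, let $\Cl_q$ be the Clifford algebra defined by $(xX+yY)^2=q(x,y)$. Let $*$ be its anti-automorphism fixing $X$ and $Y$. The coefficient of $XY$ in $u^*v$, in the basis $1,X,Y,XY$, is a nondegenerate skew form on $\Cl_q$. Left multiplication by $X$ and by $Y$ is self-adjoint for this form. Tensoring with a symplectic plane gives a pair $F_q$ of size $8$. It is a free $\Cl_q$-module of rank $2$, and it depends continuously on $q$.

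\begin{de}
The \emph{normal forms} of size $n$ are the following pairs.
\begin{itemize}
\item[(1)] $A(\bn;\alpha)$, where $n_1\geq n_2\geq n_3\geq1$ have sum $n$ and $\alpha\in\CC^3$. Here $X$ has the invariant factors $(z-\alpha_1)_{n_1}(z-\alpha_2)_{n_2}(z-\alpha_3)_{n_3}$, and $Y=X^2$. Up to equivalence, it only matters which of the $\alpha_i$ coincide.
\item[(2)] $B(m)$, where $n=2m$. Here $X=\Diag(\one_m,-\one_m)$ and $Y=\left(\begin{smallmatrix}0&\one_m\\\one_m&0\end{smallmatrix}\right)$.
\item[(3)] $B(a,b,k)$, where $a+b=n$ and $0\leq2k\leq a\leq b$. Here $X=\Diag(\one_a,-\one_b)$ and $Y=\left(\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right)$, with $\rk Z=k$, $ZZ^\top=0$ and $Z^\top Z=0$.
\item[(4)] $C_n(p,P)=F_0^{\oplus p}\oplus C_{n-8p}(0,P)$, where $0\leq p\leq n/8$ and $P$ is a pencil of size $m-4p$. Here $C_n(0,P)$ is the pair whose form and pencil are
\[
H=\begin{pmatrix}0&0&\one_m\\0&\one_\delta&0\\\one_m&0&0\end{pmatrix}\qquad\text{and}\qquad\Phi=\Diag(P,0,0).
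\]
\end{itemize}
\end{de}

In the notation of \cite{BE}, the first family consists of the nets $A^{(1)},A^{(2)},A^{(3)}$, while $B(m)=B^{(1)}_m$ and $B(a,b,k)=B^{(2)}_{k,b-a,a}$. We have included some pairs for which $\one_n,X,Y$ are dependent, because they occur as summands of nets.

\begin{thm}\label{thm:orbits}
Let $n\geq2$. Up to congruence, the Jordan nets in $\Sy^n$ are $A(\bn;\alpha)$, $B(n/2)$ for even $n$, $B(a,b,k)$ with $k\geq1$, and $C_n(p,P)$ where $p\geq1$ or $P_1,P_2$ are linearly independent. The nets $C_n(p,P)$ and $C_n(p',P')$ are congruent if and only if $p=p'$ and the symbols of $P$ and $P'$ differ by a substitution. In particular, the number of orbits is finite if and only if $n\leq7$.
\end{thm}
\begin{proof}
Types $A$ and $B$ are \cite[Theorem 3.3]{BE}. A net of type $C$ is represented by a pair with $X^2=Y^2=XY+YX=0$. The form $\beta(u,v)=\langle u,XYv\rangle$ is then skew. Let $2p$ be its rank and let $E$ be a complement of its radical. Pull $\langle\,,\rangle$ back along the module map $\Cl_0\otimes E\to V$. The resulting Gram matrix is block anti-triangular, with anti-diagonal blocks $\pm\beta|_E$. So the map is injective and its image is nondegenerate. By Lemma~\ref{lm:pairs}, the image is isometric to $F_0^{\oplus p}$.

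Its orthogonal complement $V'$ is a submodule on which $XY=0$. Hence $XV'+YV'$ is isotropic. Extend it to a maximal isotropic subspace $I$ of $V'$. The pencil of $V'$ factors through $V'/I^\perp$, so $V'$ has the form $C_{n-8p}(0,P)$.

An equivalence between nilpotent pairs adds no scalars, so it preserves $2p=\rk XY$. The pencil of $C_n(p,P)$ is the sum of $P$ and a pencil depending only on $n$ and $p$. Moreover, by Lemma~\ref{lm:pairs}, substitutions do not change $F_0$ up to isometry. So the congruence criterion follows from the uniqueness of symbols. Finally, there are finitely many symbols of size $m$ up to substitution exactly when $m\leq3$.
\end{proof}

\section{Degenerations between Jordan nets}\label{sec:results}

We first recall what is proved in \cite[Sections 6 and 7]{BE}. There are no degenerations between types $A$ and $B$, and type $C$ degenerates only to type $C$. Within type $A$, the degenerations arise by merging eigenvalues of $X$, which adds their partitions, and by lowering partitions in the dominance order. Within type $B$, the proper degenerations are $B(m)\to B(m,m,k)$ and $B(a,b,k)\to B(a,b,k')$ with $k'<k$. So it remains to treat targets of type $C$.

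\begin{de}
For a normal form $\bV$, put $\bV\ominus0=\bV$. For $p\geq1$, put
\begin{align*}
B(m)\ominus p&=B(m-4p)&&\text{if }4p\leq m,\\
B(a,b,k)\ominus p&=B(a-4p,b-4p,k-2p)&&\text{if }2p\leq k,\\
C_n(p_0,P)\ominus p&=C_{n-8p}(p_0-p,P)&&\text{if }p\leq p_0.
\end{align*}
In all other cases $\bV\ominus p$ is undefined.
\end{de}

\begin{de}\label{de:table}
To a normal form $\bV$ of size $n=2m+\delta$ we attach the following set $\Gs(\bV)$ of symbols of size $m$. If two rows apply to $\bV$, then both contribute.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\bV&\text{condition}&\text{symbols in }\Gs(\bV)\\\hline
A(\bn;\alpha)&n_1\geq n_2+n_3&[\,0,\dots,0\mid(\ell_2)_{n_3}(\ell_3)_{n_2}]\text{ with $m-n_2-n_3$ zeros}\\
&n_1<n_2+n_3&[\,\emptyset\mid(u)_1(\ell_1)_{m-n_1}(\ell_2)_{m-n_2}(\ell_3)_{m-n_3}],\ \deg u=\delta\\\hline
B(m)&\text{always}&[\,\emptyset\mid(u)_1(g)_2],\ \deg u\leq2\\\hline
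B(a,b,k)&b=a&[\,\emptyset\mid(\ell)_{a-2k}(g)_2]\\
&b=a=2k>0&[\,\emptyset\mid(\ell^2)_1(g)_2]\\
&b=a+1&[\,\emptyset\mid(\ell)_{a-2k}(g^2)_1]\\
&b\geq a+2&[\,\beta\mid(\ell)_{a-2k}]\\\hline
C_n(p,P)&\text{always}&[\,\eps^+\mid\tilde\bd\,(g^{2+2\delta})_{(2-\delta-c)_+}]\\
&p\geq1,\ \delta=c=0&[\,p\mid g\tilde d_2,\tilde d_3,\tilde d_4,\dots]
\end{array}
\]
The notation is as follows.
\begin{itemize}
\item The forms $u,g$ range over all nonzero forms for which the symbol has size $m$. The forms $\ell,\ell_i$ range over all nonzero linear forms, subject to $\ell_i=\ell_j$ whenever $\alpha_i=\alpha_j$.
\item The list $\beta$ consists of $m-a$ nonnegative integers with sum $k$ that differ by at most $1$.
\item In the last two rows, $P$ has the symbol $[\eps\mid\bd]$ with $c$ minimal indices. The list $\eps^+$ also has $c$ entries and is defined by
\begin{equation}\label{eq:eplus}
h_{\eps^+}(j)=\max\bigl\{h_\eps(j)-2p,\ h_\eps(j-(1+\delta)p)\bigr\}.
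\end{equation}
\item The sequence $\tilde\bd$ ranges over the closure of the $\GL_2$-orbit of $\bd$. That is, the roots are moved by a map $\PP^1\to\PP^1$ that is an automorphism or is constant outside one point.
\end{itemize}
\end{de}

\begin{thm}\label{thm:main}
Let $\bV$ and $C_n(p,P)$ be Jordan nets in $\Sy^n$, in normal form. Then $\bV\to C_n(p,P)$ if and only if $\bV\ominus p$ is defined and $Q\succeq P$ for some $Q\in\Gs(\bV\ominus p)$.
\end{thm}

\begin{cor}\label{cor:B}
Let $P$ be a singular pencil. Then $B(m)$ degenerates to the net $C_{2m}(p,P)$ if and only if $P$ has at least two minimal indices, or has a single one $\eps_1$ and $4(p+\eps_1)\leq m$.
\end{cor}

For $m=3$, $p=0$ and $P=M_1$, this says that $B^{(1)}_3\not\to C_{6,6}$, which is \cite[Conjecture 4.4]{BE}.

\begin{ex}
For $n=6,7$, the nets $C_{n,1},\dots,C_{n,8}$ of \cite{BE} correspond to the symbols
\[
[\emptyset\mid xy(x+y)],\ [\emptyset\mid x^2y],\ [\emptyset\mid x^3],\ [\emptyset\mid xy,x],\ [\emptyset\mid x^2,x],\ [1\mid1],\ [0\mid xy],\ [0\mid x^2].
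\]
By Theorem~\ref{thm:main}, the degenerations among them are generated by $1\to2\to3\to6\to8$, by $2\to4\to5\to7\to8$ and by $3\to5$. The degenerations of type $C$ of $B(3)$ are those of $C_{6,4}$. So none of the dotted lines in \cite[Figure 5]{BE} is a degeneration.

For $n=7$, each net of type $A$ or $B$ has a unique maximal degeneration $C_{7,i}$. The values of $i$ are as follows, where the value in parentheses applies if $\alpha_2=\alpha_3$.
\[
\begin{array}{c|c|c|c|c|c}
\bn=(5,1,1)&(4,2,1)&(3,3,1)&(3,2,2)&B(3,4,1)&B(2,5,1)\\\hline
7\ (8)&4\ (5)&4&1\ (2)&2&6
\end{array}
\]
This proves that the numerically obtained diagram \cite[Figure 6]{BE} is correct.
\end{ex}

Let $\Cs_p\subseteq\Gr(3,\Sy^n)$ be the set of nets congruent to $C_n(p,P)$ for some $P$. It is irreducible when it is not empty.

\begin{thm}\label{thm:components}
For $n\geq2$, the irreducible components of the closure of the set of Jordan nets in $\Gr(3,\Sy^n)$ are the closures of
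\begin{itemize}
\item[(1)] the orbits of $A(\bn;\alpha)$ with distinct $\alpha_i$;
\item[(2)] the orbit of $B(n/2)$, if $n$ is even;
\item[(3)] the orbits of $B(a,n-a,\lfloor a/2\rfloor)$ for $2\leq a<n/2$; and
\item[(4)] the sets $\Cs_p$ for $0\leq p\leq(n-5)/8$, if $n\notin\{5,6,7,9\}$.
\end{itemize}
Their number is $1,1,2,3,5,6,9,10$ for $n=2,\dots,9$. For $n\geq10$ it is
\[
\Bigl\lfloor\frac{n^2+6}{12}\Bigr\rfloor+\Bigl\lfloor\frac n2\Bigr\rfloor+\Bigl\lfloor\frac{n+3}8\Bigr\rfloor-1 .
\]
\end{thm}

\begin{prop}\label{prop:dim}
The orbits of types $A$ and $B$ and the nonempty sets $\Cs_p$ have codimension $n(n+1)-D$ in $\Gr(3,\Sy^n)$, with $D$ as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
A(\bn;\alpha)&n_1n_2+n_1n_3+n_2n_3+\#\{\alpha_1,\alpha_2,\alpha_3\}+3\\
B(m)&(3m^2-m)/2+5\\
B(a,b,k)&ab+k(n-2k-1)+4\\
\Cs_p&(3m^2+m)/2+\delta m-(4-2\delta)p+2
\end{array}
\]
\end{prop}

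So the codimensions are quadratic polynomials in the parameters, as predicted by \cite[Conjecture 7.5]{BE}. The polynomial for $B(a,b,k)$ differs from the one suggested after that conjecture.

\begin{prop}\label{prop:webs}
For $\Ns\in\Gr(3,\Sy^m)$, the space $\widehat\Ns=\CC H+\Diag(\Ns,0)\subseteq\Sy^{2m}$ is a Jordan space of dimension $4$. We have $\widehat\Ns\to\widehat{\Ns'}$ if and only if $\Ns'$ lies in the orbit closure of $\Ns$. In particular, $\widehat\Ns$ and $\widehat{\Ns'}$ are congruent if and only if $\Ns$ and $\Ns'$ are.
\end{prop}

\section{The isotropic obstruction}\label{sec:obstruction}

\begin{de}
A \emph{restriction} of a pair $\bV$ is the matrix of $\Phi|_U$ in some basis, where $U\subseteq V$ is an isotropic subspace of the maximal dimension $m$. Let $\Rs(\bV)$ be the closure of the set of pencils obtained from restrictions by substitutions.
\end{de}

Adding scalars to $X$ and $Y$ does not change restrictions. So $\Rs(\bV)$ depends only on the equivalence class of $\bV$.

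\begin{prop}\label{prop:key}
We have $\bV\to C_n(0,P)$ if and only if $P\in\Rs(\bV)$. In this case, the limit can be reached using only isometries and substitutions.
\end{prop}
\begin{proof}
Work in bases in which the form is $H$. Then the first $m$ basis vectors span an isotropic subspace. If pairs equivalent to $\bV$ converge to $C_n(0,P)$, then the upper left $m\times m$ blocks of their pencils lie in $\Rs(\bV)$ and converge to $P$.

Conversely, let $P=\Phi|_U$ and extend the basis of $U$ to a basis in which the form is $H$. The matrix $g_t=\Diag(t^{-1}\one_m,\one_\delta,t\one_m)$ preserves $H$, and $t^2g_t\Phi g_t^\top$ tends to $\Diag(P,0,0)$ as $t\to0$. Now apply substitutions and take limits.
\end{proof}

\begin{prop}\label{prop:cancel}
Let $\bV$ be a normal form and let $p\geq1$. Then $\bV\to C_n(p,P)$ if and only if $\bV\ominus p$ is defined and $\bV\ominus p\to C_{n-8p}(0,P)$.
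\end{prop}
\begin{proof}
The operators commute in type $A$ and do not commute on $F_0$. So we may assume that $\bV$ has type $B$ or $C$, and hence is a module over some $\Cl_q$. As modules:
\begin{itemize}
\item $B(m)$ is the sum of $m$ copies of $B(1)$, and $\Cl_q\cong B(2)$;
\item $B(a,b,k)$ is the sum of $\Cl_q^{\,k}$ and a module with $Y=0$;
\item $C_n(p_0,P_0)$ is the sum of $\Cl_0^{\,2p_0}$ and a module with $XY=0$.
\end{itemize}
So $\bV\ominus p$ is defined exactly when $\bV$ has a free summand of rank $2p$. In that case $\bV$ is isometric to $F_q^{\oplus p}\oplus(\bV\ominus p)$, by Lemma~\ref{lm:pairs}.

Suppose that $\bV\ominus p\to C_{n-8p}(0,P)$. By Proposition~\ref{prop:key}, this limit is reached by isometries and substitutions $\gamma_i$. Then $q\circ\gamma_i\to0$; if $\bV\ominus p$ has size $0$, we choose $\gamma_i\to0$ to ensure this. The substitution $\gamma_i$ turns $F_q$ into a pair isometric to $F_{q\circ\gamma_i}$, which tends to $F_0$. So $\bV\to C_n(p,P)$.

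Conversely, let $(V,X',Y')=C_n(p,P)$ be the limit of $(X_i+a_i,Y_i+b_i)$, where $a_i,b_i$ are scalars and $(X_i,Y_i)$ arises from $\bV$ by an isometry and a substitution $\gamma_i$. Since $X_i^2$ is scalar, so is $(X_i+a_i)^2-2a_i(X_i+a_i)$. As $X'^2=0$ and $X'$ is not scalar, it follows that $a_i\to0$. Likewise $b_i\to0$. So $(X_i,Y_i)\to(X',Y')$.

Let $E$ be a space of dimension $2p$ that generates the summand $V'=F_0^{\oplus p}$. The subspaces $E+X_iE+Y_iE+X_iY_iE$ converge to $V'$. For large $i$, they are therefore nondegenerate free $\Cl_{q\circ\gamma_i}$-modules of rank $2p$. Hence $\bV\ominus p$ is defined. The $\Or(V)$-orbit of $V'$ is open in the Grassmannian. So after applying isometries that tend to the identity, we may assume that these subspaces equal $V'$. Then $X_i,Y_i$ preserve $V'^\perp$, and on it they converge to $C_{n-8p}(0,P)$. These pairs on $V'^\perp$ are equivalent to $\bV\ominus p$, by the Krull--Schmidt theorem and Lemma~\ref{lm:pairs}.
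\end{proof}

\section{Restrictions of the normal forms}\label{sec:restrictions}

This section proves the following proposition, one family at a time.

\begin{prop}\label{prop:restrictions}
For every normal form $\bV$, the set $\Rs(\bV)$ is the closure of the set of pencils with symbols in $\Gs(\bV)$.
\end{prop}

It suffices to consider a dense set of maximal isotropic subspaces. These subspaces form an irreducible variety when $n$ is odd. When $n>0$ is even, there are two components, and every reflection exchanges them.

\subsection{The pairs $A(\bn;\alpha)$}
We may assume that $\alpha_1+\alpha_2+\alpha_3=0$. Put $\ell_i=x-\alpha_iy$. The closure of the $\GL_2$-orbit of this triple is the set of triples allowed in Definition~\ref{de:table}.

\subsubsection*{The case $n_1\geq n_2+n_3$}
Here we also allow $n_3=0$. Up to scalars,
\[
xX+yX^2=(X-\alpha_1)\bigl(x+y(X+\alpha_1)\bigr).
\]
The pencil of the right-hand side is pulled back from a regular pencil $Q$ on $V/\ker(X-\alpha_1)$. This quotient has dimension $n_2+n_3\leq m$, and $X$ acts on it with invariant factors $(z-\alpha_2)_{n_2}(z-\alpha_3)_{n_3}$. So $Q$ has the symbol $[\emptyset\mid(\ell_3)_{n_2}(\ell_2)_{n_3}]$. Every restriction is a pull-back of $Q$, and hence lies in the orbit closure of $Q\oplus0$.

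The pencil $Q\oplus0$ itself occurs if $U$ maps onto the quotient, that is, if $U^\perp$ meets $I=\im(X-\alpha_1)$ trivially. Such a $U$ exists. Indeed, since $\dim I\leq m$, the space $I$ embeds isometrically into $(\CC^n,H)$ as a graph over a subspace of the last summand $\CC^m$. By Witt's theorem, this embedding extends to $V$.

\subsubsection*{The case $n_1<n_2+n_3$}
Suppose first that the $\alpha_i$ are distinct. At the root of $\ell_i$, the operator $xX+yX^2$ is a scalar plus a multiple of $\prod_{j\neq i}(X-\alpha_j)$, which has rank $n_i$. So every $k\times k$ minor of a restriction $P$ is divisible by $\prod_i\ell_i^{(k-n_i)_+}$. By \eqref{eq:form}, the pair varies continuously with $\alpha$, and every isotropic subspace can be moved along with it. So this divisibility holds for all $\alpha$. Hence $Q\succeq P$, where
\[
Q=[\emptyset\mid(u)_1(\ell_1)_{m-n_1}(\ell_2)_{m-n_2}(\ell_3)_{m-n_3}].
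\]
Here $u=\det P/\prod\ell_i^{m-n_i}$ if $P$ is regular, and $u$ is any form of degree $\delta$ otherwise. By Proposition~\ref{prop:pencils}, it remains to show that $Q$ is a restriction for general $u$.

Put $R=\CC[z]/(f)$ with $f=\prod(z-\alpha_i)=z^3-az-b$. The pair is an orthogonal sum of the following pairs, and the sum of the listed restrictions is $Q$.
\begin{itemize}
\item There are $n_2-n_3$ copies of $\CC[z]/((z-\alpha_1)(z-\alpha_2))$ and $n_1-n_2$ copies of $R\oplus\CC[z]/(z-\alpha_1)$. By the first case, they restrict to $N(\ell_3)$ and $N(\ell_2\ell_3)$.
\item There are $m-n_1$ copies of $R\oplus R^*$ with the hyperbolic form. Use the basis $1,z,z^2$, and let $U$ be the graph of the skew form $v_1v_2'-v_2v_1'$ on $R$. Up to a factor, the restriction is
\[
x(v_1^2-v_0v_2-av_2^2)+y(v_0v_1-bv_2^2).
\]
Its determinant is $-\ell_1\ell_2\ell_3/4$ and its rank is at least $2$ everywhere. So it is $N(\ell_1\ell_2\ell_3)$.
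\item There are $\delta$ copies of $R$. Every unit of $R$ is a square. So a general functional on $R$ that vanishes at $1$ has the form $w\mapsto\langle v,wv\rangle$. The restriction to the isotropic line $\CC v$ is then $N(u)$ with $u$ general.
\end{itemize}

\subsection{The pairs $B(m)$}
Multiply the last $m$ coordinates by $\sqrt{-1}$, so that the form becomes $\Diag(\one_m,-\one_m)$. The graphs of the matrices $G\in\Or(m)$ form an open set of maximal isotropic subspaces that meets both components. Up to substitution, the restriction to such a graph is $x\one_m+y(G+G^{-1})$.

A general element of either component of $\Or(m)$ is diagonalizable. Its eigenvalues are general pairs $\mu^{\pm1}$, together with $\emptyset$ or $\{1,-1\}$ if $m$ is even, and with $\{1\}$ or $\{-1\}$ if $m$ is odd. After substitutions, we obtain the symbols $[\emptyset\mid(u)_1(g)_2]$ with $u,g$ general and $\deg u\leq2$.

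\subsection{A lemma on block pencils}
The remaining restrictions have the shape
\begin{equation}\label{eq:block}
\Pi=\begin{pmatrix}0&K^\top&0\\K&S&T\\0&T^\top&P\end{pmatrix}\qquad\text{on }U_0\oplus E\oplus W .
\end{equation}
Let $\Ks$ be the kernel bundle of $P$, and put $\Theta=(K,T|_\Ks)\colon(U_0\otimes\Os)\oplus\Ks\to E^*\otimes\Os(1)$.

\begin{lm}\label{lm:block}
Suppose that $\Theta$ is generically surjective. Then $\ker\Pi\cong\ker\Theta$. Let $\lambda\in\PP^1$ have the local parameter $t$.
\begin{itemize}
\item[(1)] If $\Theta(\lambda)$ is surjective, then $\Pi$ and $P$ have the same partition at $\lambda$.
\item[(2)] Suppose that $\lambda$ is not an eigenvalue of $P$ and that $(\coker\Theta)_\lambda\cong(\Os_\lambda/t^e)^\nu$. Let $\bar S$ be the restriction of $(S-TP^{-1}T^\top)(\lambda)$ to $\ker\Theta(\lambda)^\top$, where $P$ is inverted on a local complement of $\Ks$. If $\bar S$ is invertible, then the partition of $\Pi$ at $\lambda$ has $\nu$ parts, all equal to $2e$. If $e=\nu=1$ and $\bar S=0$, then it is $(1,1)$.
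\end{itemize}
\end{lm}
\begin{proof}
Work over $\Os_\lambda$ and move $\Ks$ into the first block. Then $K=\Theta$ and $\det P\neq0$, which gives the statement on kernels. Put $K$ in Smith normal form. Each unit entry splits off an invertible block $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$ of $\Pi$, and the Schur complement leaves all other entries unchanged. In case (1), only $0\oplus P$ remains. In case (2), we also split off $P$. Apart from zeros, we are left with $\left(\begin{smallmatrix}0&t^e\one_\nu\\t^e\one_\nu&S'\end{smallmatrix}\right)$, where $S'(\lambda)=\bar S$. This matrix has the stated Smith form.
\end{proof}

\subsection{The pairs $B(a,b,k)$}
Write the quadratic form of the pair as $Q_+-Q_-$ on $\CC^a\oplus\CC^b$. Up to equivalence,
\[
\Phi=xQ_++2y\sum_{i=1}^k\xi_i\eta_i .
\]
Here $\xi$ and $\eta$ are bases of isotropic subspaces of the duals of $\CC^a$ and $\CC^b$. The subspaces $U$ that project onto $\CC^a$ form an open set that is stable under a reflection, so they are dense. By Witt's theorem they form a single $\Or(b)$-orbit, and so do the possible tuples $\eta$. We may therefore fix $U$ and $\xi$, and let $\eta$ vary.

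Choose coordinates $(\xi,\xi',\zeta)$ on $\CC^a$ with $Q_+=2\xi\cdot\xi'+\zeta\cdot\zeta$. Identify $\CC^b$ with the sum of a copy of $\CC^a$ and a space with coordinates $s\in\CC^\delta$ and $u,u'\in\CC^{m-a}$, so that $Q_-=Q_++s\cdot s+2u\cdot u'$. Let $U$ be the subspace on which the two copies of $\CC^a$ agree and $s=u'=0$. Write
\[
\eta=G\xi'+J\xi+L\zeta+vs+Du+D'u'.
\]
The isotropy condition on $\eta$ reads
\begin{equation}\label{eq:iso}
GJ^\top+JG^\top+LL^\top+vv^\top+DD'^\top+D'D^\top=0 .
\end{equation}
In the variables $(\xi',u),\xi,\zeta$, the restriction has the shape \eqref{eq:block}, with
\[
K=(x\one_k+yG,\ yD),\qquad S=y(J+J^\top),\qquad T=yL,\qquad P=x\one_{a-2k}.
\]
Unless $a=b=2k>0$, the variety of tuples $\eta$ is irreducible. Consider first the component on which $G$ is generically invertible. There \eqref{eq:iso} can be solved for $J$, so $G,D,v$ are general.

If $b\geq a+2$, then $K$ is equivalent to a general $k\times(k+m-a)$ matrix of linear forms. Its Kronecker form is $\bigoplus L_{\beta_i}$; see \cite{DE}. Lemma~\ref{lm:block} gives the symbol $[\beta\mid(x)_{a-2k}]$.

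If $b\leq a+1$, then $m=a$ and $g=\det K$ is a general form of degree $k$. Lemma~\ref{lm:block}(1) applies away from the roots of $g$. A root has the form $(x,y)=(-\mu,1)$, where $G^\top w=\mu w$ and $\mu\neq0$. There \eqref{eq:iso} gives
\[
\bar S=w^\top(J+J^\top+\mu^{-1}LL^\top)w=-\mu^{-1}w^\top vv^\top w .
\]
This is zero if $\delta=0$ and nonzero if $\delta=1$. By Lemma~\ref{lm:block}(2), the symbol is $[\emptyset\mid(x)_{a-2k}(g)_2]$ or $[\emptyset\mid(x)_{a-2k}(g^2)_1]$, respectively.

Finally, let $a=b=2k>0$ and consider the other component. There the spans of $\xi$ and $\eta$ generically meet in a line, so $G=(\langle\eta_i,\xi_j\rangle)$ has corank $1$. Since the basis $\eta$ is general, $G$ has $k-1$ general nonzero eigenvalues. Diagonalize $G$ by contragredient base changes of $\xi$ and $\eta$. The planes $\CC\{\xi_i,\eta_i\}$ with $i<k$ are then nondegenerate and mutually orthogonal, and they contribute $(g)_2$. In the remaining plane, $\xi_k$ and $\eta_k$ are isotropic and orthogonal, hence proportional. This plane contributes $N(x^2)$. So the symbol is $[\emptyset\mid(x^2)_1(g)_2]$.

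\subsection{The pairs $C_n(p,P)$}
If $p=0$, then every restriction is a pull-back of $P$, and $P$ itself occurs. This agrees with Definition~\ref{de:table}.

Let $p\geq1$. Write $F_0^{\oplus p}=\Cl_0\otimes E$, where $(E,\omega)$ is symplectic of dimension $2p$, and write its elements as $e_0+Xe_1+Ye_2+XYe_3$. Let $(w,s,w')\in W\oplus\CC^\delta\oplus W^*$ be coordinates on the other summand. As quadratic forms,
\[
\langle\,,\rangle=2\omega(e_0,e_3)+2w'(w)+2\omega(e_1,e_2)+s^2,\qquad
\Phi=2\omega(e_0,xe_2-ye_1)+P(w).
\]
Let $V_0$ be the subspace with coordinates $(e_1,e_2,s)$. Consider the open set of those $U$ that project onto the $(e_0,w)$-space. Forgetting $e_3$ and $w'$ identifies such a $U$ with the sum of a maximal isotropic subspace $U_0\subseteq V_0$ and the graph of a linear map $\varphi\colon E\oplus W\to V_0$. Every $(U_0,\varphi)$ occurs, because the isotropy condition can be solved for $e_3$ and $w'$. As $U_0$ is arbitrary, our open set meets every component.

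The restriction has the shape \eqref{eq:block}. The $2p\times2p$ block $K$ is given by $xe_2-ye_1$ on $U_0$. The blocks $S$ and $T$ are arbitrary, since $\varphi$ is. The kernel of $M_a$ is generated by a vector whose entries span all forms of degree $a$. So $T|_\Ks$ is an arbitrary homomorphism. Moreover, $\operatorname{Ext}^1(\Ks,\im K)=0$, because $\im K$ is globally generated. Hence the induced map
\[
\theta\colon\Ks=\bigoplus_{i=1}^c\Os(-\eps_i)\longrightarrow\coker K
\]
is arbitrary as well. Note that $\coker\Theta=\coker\theta$. We take $U_0,S,T$ general.

\subsubsection*{The first component}
Suppose that $U_0$ is a graph over the $e_1$-space. This covers the only component if $\delta=1$, and one of the two if $\delta=0$. Then
\[
K=K_0-\tfrac12x\,\sigma\sigma^\top,\qquad K_0=x\omega'-y\omega,
\]
where $\omega'$ is a general skew form, and $\sigma$ is general if $\delta=1$ and zero if $\delta=0$. The Pfaffian $g$ of $K_0$ is a general form of degree $p$. Since $\sigma^\top K_0^{-1}\sigma=0$, we have $\det K=g^2$. At a root of $g$, the corank of $K_0$ is $2$ and that of $K$ is $2-\delta$. Hence
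\[
\coker K\cong(\Os/g^{1+\delta})^{2-\delta},\qquad\coker\theta\cong(\Os/g^{1+\delta})^{(2-\delta-c)_+}.
\]
By Lemma~\ref{lm:block}, the invariant factors of $\Pi$ are $\bd\,(g^{2+2\delta})_{(2-\delta-c)_+}$, and $\ker\Pi\cong\ker\theta$.

To find the minimal indices, fix $j$ and put $l_i=(j-\eps_i)_+$ and $\pi=(1+\delta)p$. Choose an affine coordinate $z$. On sections of degree $j-1$, the map $\theta$ becomes
\[
(f_1,\dots,f_c)\longmapsto\sum f_iv_i\in\bigl(\CC[z]/(g^{1+\delta})\bigr)^{2-\delta},\qquad\deg f_i<l_i,
\]
with general $v_i$. We claim that its rank is $\min\{2p,\sum\min(l_i,\pi)\}$. This is clearly an upper bound.

To attain it, decrease the $l_i$ until $l_i\leq\pi$ and their sum equals this bound. Let $b_1$, and $b_2$ if $\delta=0$, be the standard generators. Starting from the left, cut the list $b_1,zb_1,\dots,z^{\pi-1}b_1,b_2,\dots,z^{\pi-1}b_2$ into consecutive intervals of lengths $l_i$. Let $v_i$ be the first element of the $i$th interval. If that interval involves both generators, take $v_i=z^{\pi-l_i}b_1+b_2$ instead. Comparing first the $b_1$-components and then the $b_2$-components shows that the vectors $z^kv_i$ with $k<l_i$ are independent. This proves the claim.

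So the kernel has dimension $\max\{h_\eps(j)-2p,h_\eps(j-\pi)\}$, and the minimal indices are $\eps^+$. Substitutions and limits now give the first row for $C_n(p,P)$ in Definition~\ref{de:table}.

\subsubsection*{The second component}
Let $\delta=0$ and let $U_0$ lie in the other component. Then $U_0$ meets each maximal isotropic subspace $I_\lambda=\{xe_2=ye_1\}$, where $\lambda=(x:y)$, in odd dimension. Meeting a fixed $I_\lambda$ in dimension at least $3$ is a condition of codimension $3$. So for general $U_0$, the matrix $K$ has corank $1$ everywhere. The fibre of its cokernel is $V_0/(U_0+I_\lambda)=(U_0\cap I_\lambda)^*$, so $\coker K\cong(\ker K)^*$. Comparing degrees gives
\[
\ker K\cong\Os(-p),\qquad\coker K\cong\Os(p).
\]
Thus the Kronecker form of $K$ is $L_p\oplus L_{p-1}^\top$. We first show that $c\geq1$ gives nothing new.

Let $c\geq2$. Then $\theta$ is surjective, so $\Pi$ has a symbol $[\eps'\mid\bd]$ with $c$ minimal indices. Counting sections of the source and target of $\Theta$ gives $h_{\eps'}(j)\geq h_\eps(j)-2p$. Also $h_{\eps'}(j)\geq(j-p)_+$, because $\ker K\subseteq\ker\Theta$. If at least two terms of the sum $h_\eps(j-p)$ are nonzero, then $h_\eps(j-p)\leq h_\eps(j)-2p$. Otherwise $h_\eps(j-p)\leq(j-p)_+$. Hence $[\eps^+\mid\bd]\succeq\Pi$.

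Let $c=1$. Then $\theta$ is a general form $g$ of degree $p+\eps_1$, and $\Pi$ has the symbol $[p\mid\bd\,(g^2)_1]$ by Lemma~\ref{lm:block}. For a factor $g_1$ of $g$ of degree $p$, we get $[\eps_1+p\mid\bd\,(g_1^2)_1]\succeq\Pi$. Here $\eps^+=(\eps_1+p)$. In both cases, Proposition~\ref{prop:pencils} shows that $\Pi$ is a limit of the pencils already found.

Let $c=0$. Let $\kappa$ generate $\ker K^\top$. Its entries span the forms of degree $p-1$. Splitting as in the proof of Lemma~\ref{lm:block}, we see that $\Pi$ is locally the sum of an invertible matrix, a $1\times1$ zero matrix and
\[
\Pi'=\begin{pmatrix}\rho&\tau^\top\\\tau&P\end{pmatrix},\qquad\rho=\kappa^\top S\kappa,\quad\tau=T^\top\kappa .
\]
Here $\rho$ is an arbitrary form of degree $2p-1$, and $\tau$ is an arbitrary vector of forms of degree $p$. Up to a scalar,
\[
\det\Pi'=g\,d_2d_3\cdots,\qquad g=d_1\rho-\tau^\top(d_1P^{-1})\tau .
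\]

Every form $g$ of this degree that is coprime to $d_1$ occurs. To see this, choose coordinates in which $N(d_1)$ is $x-z$ on $\CC[z]/(f)$, as in \eqref{eq:form}, and take $\tau=\langle v,\cdot\rangle$ supported on this block. There $d_1P^{-1}$ is multiplication by $(f(x)-f(z))/(x-z)$, so $g\equiv-v(x)^2$ modulo $f(x)$. Every unit modulo $f$ has this form, and $\rho$ is arbitrary. So the general $g$ is a general form. In particular, it is squarefree and coprime to $d_1$.

At a root of $d_1$, diagonalize $P$ over the local ring as $\Diag(t^{a_1},D)$, where $D=\Diag(t^{a_2},t^{a_3},\dots)$ and $a_1\geq a_2\geq\cdots$. Since $g$ is a unit there, we may assume that $\tau_1$ is a unit. Then the upper left $2\times2$ block of $\Pi'$ is invertible. Its Schur complement equals $D$ modulo $t^{a_1}$, so it has the form $DD'$ with $D'$ over the local ring. The formula for $\det\Pi'$ shows that $D'$ is invertible. Hence $\Pi$ has the symbol $[p\mid gd_2,d_3,\dots]$. This gives the last row of Definition~\ref{de:table} and completes the proof of Proposition~\ref{prop:restrictions}.\qed

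\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lm:pairs} and Propositions~\ref{prop:key} and~\ref{prop:cancel}, the degeneration exists if and only if $\bV\ominus p$ is defined and $P\in\Rs(\bV\ominus p)$. The set $\Gs(\bV\ominus p)$ is a finite union of closed sets of symbols. So the theorem follows from Propositions~\ref{prop:restrictions} and~\ref{prop:pencils}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Put $m'=m-4p$. The symbols $Q=[\emptyset\mid ug,g]$ have $\Delta_{m'-1}(Q)=g$, and all lower $\Delta_k(Q)$ equal $1$. If $P$ has corank at least $2$, then $Q\succeq P$. If $P$ has corank $1$, then the condition is $g\mid\Delta_{m'-1}(P)$. The least possible degree of $g$ is $\lfloor(m'-1)/2\rfloor$, while $\deg\Delta_{m'-1}(P)=m'-1-2\eps_1$. So a suitable $g$ exists exactly when $4\eps_1\leq m'$.
\end{proof}

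\begin{proof}[Proof of Proposition~\ref{prop:dim}]
All invertible symmetric matrices are congruent. So $D$ is the dimension of the set of $(X,Y)\in\Sy^n\times\Sy^n$ for which $\CC\{\one_n,X,Y\}$ belongs to the given family. The case of $B(m)$ is \cite[Proposition 7.4]{BE}.

In type $A$, a general $X$ generates the net. It has a fixed Jordan structure and arbitrary distinct eigenvalues. Its centralizer has dimension $\sum n_i^2$, and its $\Or(n)$-orbit has half the dimension of its similarity class \cite{KR}. The choice of $Y$ adds $3$.

For $B(a,b,k)$, count the pairs isometric to the normal form. The choice of $X$ contributes $ab$. The matrix $Z$ is given by two isotropic $k$-planes and an invertible $k\times k$ matrix, which contribute $k(n-2k-1)$. Each net containing $\one_n$ has a two-dimensional family of such bases, inside the six-dimensional family of all bases $(\one_n,X,Y)$. This adds $4$.

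For $\Cs_p$, count the nilpotent pairs together with a nondegenerate free submodule $V'$ of rank $2p$. Put $m'=m-4p$.
\begin{itemize}
\item The subspace $V'$ contributes $8p(n-8p)$.
\item The symmetric forms on $\Cl_0\otimes E$ that make $X,Y$ self-adjoint are given by three symmetric forms and one skew form on $E$. So they have $8p^2+2p$ parameters. The automorphism group of the module has dimension $16p^2$ and is transitive on the nondegenerate ones. Hence the isometry group of $F_0^{\oplus p}$ has dimension $8p^2-2p$, and the pair on $V'$ contributes $\binom{8p}2-8p^2+2p$.
\item A general pair on $V'^\perp$ is given by its image, which is maximal isotropic, and by the pencil $P$. This contributes $\binom{m'}2+\delta m'+m'(m'+1)$.
\end{itemize}
For a fixed pair, $V'$ is generated by $2p$ general vectors, so it has $2pn-16p^2$ parameters. We subtract this number and add $2$ for the scalars, which gives the formula.
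\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The set of Jordan nets is a finite union of irreducible sets, namely the orbits of types $A$ and $B$ and the sets $\Cs_p$. Type $C$ is closed in it. So the results of \cite{BE} recalled in Section~\ref{sec:results} show that the components of types $A$ and $B$ are those in (1)--(3). For $p\neq p'$, the set $\Cs_p$ does not lie in the closure of $\Cs_{p'}$. For $p>p'$ this follows from $\rk XY=2p$, and for $p<p'$ from Proposition~\ref{prop:dim}.

It remains to decide when a nonempty $\Cs_p$ lies in the orbit closure of a net $\bV$ of type $A$ or $B$. A general $P$ has the symbol $[\emptyset\mid d]$, where $d$ is general of degree $m-4p$. The only symbol $Q\succeq P$ is that of $P$ itself. So the condition is $[\emptyset\mid d]\in\Gs(\bV\ominus p)$.

In type $B$, this forces $n-8p\leq4$. Conversely, let $n-8p\leq4$. If $n$ is even, then $\bV=B(m)$ works. If $n$ is odd, then $p\geq1$ and $\bV=B(m,m+1,2p)$ works.

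In type $A$, we need $p=0$. The symbols in $\Gs(\bV)$ have at most $3+\delta$ eigenvalues, so $n\leq7$ or $n=9$. For $n=5,6,7,9$, the choices $\bn=(2,2,1),(2,2,2),(3,2,2),(3,3,3)$ with distinct $\alpha_i$ work. This gives (4). The count follows, since $n$ has $\lfloor(n^2+6)/12\rfloor$ partitions into three parts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:webs}]
The product $\bullet_H$ vanishes on $\Diag(\Ns,0)$, so $\widehat\Ns$ is a Jordan space. Lemma~\ref{lm:pairs} and Proposition~\ref{prop:key} hold for triples of operators, with the same proofs. Every restriction of $\Diag(\Ns,0)$ is a pull-back of $\Ns$, and $\Ns$ itself occurs. This proves the statement on degenerations. Two spaces are congruent exactly when each degenerates to the other.
\end{proof}

\appendix
\section{Degenerations between symmetric pencils}\label{app}

\begin{lm}\label{lm:moves}
Each of the following changes of the symbol $[\eps\mid\bd]$ leads to a pencil in the closure of the congruence orbit.
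\begin{itemize}
\item[(a)] Replace two minimal indices $1\leq i\leq j$ by $i-1$ and $j+1$.
\item[(b)] Lower the partition at an eigenvalue in the dominance order.
\item[(c)] Lower a positive minimal index by $1$, and multiply $d_1$ by the square of a linear form $\ell$.
\item[(d)] Pass to $[\eps,a\mid gd_2,d_3,\dots]$, where $a\geq0$ and $\deg d_1=2a+1+\deg g$.
\end{itemize}
\end{lm}
\begin{proof}
Part (a) follows from the same statement for the blocks $L_i$ under strict equivalence \cite{P}. Part (b) is the closure order of orthogonal orbits of nilpotent symmetric matrices \cite{O}. In (c) and (d), the continuity of $N(d)$ lets us assume that $\ell$ and $g$ are coprime to $d_1$.

(c) Consider $\left(\begin{smallmatrix}0&K^\top\\K&S\end{smallmatrix}\right)$, with $K$ of size $(a+1)\times(a+2)$. For general $K$, it has the minimal index $a+1$, so it is congruent to $M_{a+1}$. For $K=L_a\oplus(\ell)$ and $S=0\oplus(\ell')$, with $\ell,\ell'$ independent, it is $M_a\oplus N(\ell^2)$.

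(d) Put $e=\deg d_1$. Among the pencils of size $e$, the condition $\det P\in\CC d_1$ is given by $e$ equations. The singular pencils have codimension $e+1$; see \cite{W} or \cite{DDD}. So the regular pencils are dense among the solutions. By (b), they lie in the orbit closure of $N(d_1)$. Hence so does every singular pencil, and in particular $M_a\oplus N(g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pencils}]
Let $P$ be the limit of pencils $Q_i$ with symbols in $\Sigma$. After passing to a subsequence, the symbols converge to some $Q\in\overline\Sigma$. We scale so that $\Delta_k(Q_i)\to\Delta_k(Q)$. Condition (P1) is the semicontinuity of kernel dimensions, and (P2) holds because divisibility is a closed condition.

The matrix of $r\times r$ minors of $Q_i$ is symmetric of rank $1$. So it equals $\Delta_r(Q_i)v_iv_i^\top$ for a vector $v_i$ of forms of degree $|\eps|$. The $v_i$ are bounded, so the matrix of $r\times r$ minors of $P$ has the form $\Delta_r(Q)vv^\top$. If $r'=r$, then $\Delta_r(P)=\Delta_r(Q)\gcd(v)^2$. This proves (P3).

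For the converse, the continuity of $N(d)$ shows that every pencil with symbol in $\overline\Sigma$ is a limit as required. So it suffices to show that, if $Q\succeq P$, the moves of Lemma~\ref{lm:moves} lead from $Q$ to $P$. We use the notation of Definition~\ref{de:order}, write $h=h_\eps$ and $h'=h_{\eps'}$, and induct on $r-r'$.

Applying (c) to the largest minimal index raises $h(j)$ by $1$ for $j\geq\max\eps$ and leaves the other values unchanged. It does not change $\Delta_k$ for $k<r$. We also use that
\begin{equation}\label{eq:h}
h(j)=(m-r)j-|\eps|\quad\text{for }j\geq\max\eps,\qquad h'(j)\geq(m-r')j-|\eps'|\quad\text{for all }j,
\end{equation}
with equality in the second formula for large $j$. Here $\max\emptyset=0$.

Let $r=r'$. The square $\Delta_r(P)/\Delta_r(Q)$ has degree $2(|\eps|-|\eps'|)$. While this degree is positive, choose a factor $\ell^2$ and apply (c) to the largest index. By \eqref{eq:h}, this preserves $Q\succeq P$. We arrive at $|\eps|=|\eps'|$ and $\Delta_r(Q)=\Delta_r(P)$. Now (P1) says that $\eps'$ dominates $\eps$, and (P2) says that each partition of $Q$ dominates that of $P$. The moves (a) and (b) finish this case.

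Let $s=r-r'>0$. Apply (c) to the largest index for as long as this is possible without violating (P1). Afterwards there is an integer $a\geq\max\eps$ with $h(a)=h'(a)$; if no index is positive, then $a=0$ qualifies. Take $a$ maximal. The function $h'-h$ is nonnegative, and it is convex for $j\geq a$. Hence
\begin{equation}\label{eq:a}
h(j)+(j-a)_+\leq h'(j)\qquad\text{for all }j .
\end{equation}
Evaluating \eqref{eq:h} at $j=a$ gives $|\eps'|-|\eps|\geq sa$. If $s=1$, then \eqref{eq:a} for large $j$ shows that equality holds. Put $G=\Delta_{r'}(P)/\Delta_{r'}(Q)$. Then
\[
s\deg d_1\geq\deg(d_1\cdots d_s)=\deg\Delta_r(Q)-\deg\Delta_{r'}(Q)=s+2(|\eps'|-|\eps|)+\deg G .
\]
So $\deg d_1\geq2a+1$, and $\deg d_1=2a+1+\deg G$ if $s=1$. Apply (d), with $g=G$ if $s=1$ and with any $g$ of the right degree otherwise. The new symbol $Q'$ has rank $r-1$. It satisfies $\Delta_{r-1}(Q')=g\Delta_{r-1}(Q)$, and $\Delta_k(Q')=\Delta_k(Q)$ for $k<r-1$. Together with \eqref{eq:a}, this gives $Q'\succeq P$. The induction hypothesis completes the proof.
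\end{proof}

\end{document}
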